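# A short proof of the transition threshold theorem for the 3D Couette flow in a finite channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wei and Zhang proved that the Couette flow in $\mathbb T\times[-1,1]\times\mathbb T$, with nonslip walls, is stable under perturbations of size $c_0Re^{-1}$ in $H^2$. We give a much shorter proof of their theorem, with all of its estimates. The main step is an $L^2\to L^2$ resolvent bound for the Navier–Stokes system linearized around a streak $(V(y,z),0,0)$. It follows by duality from one scalar test function and two integration-by-parts identities. Apart from textbook material, we quote only a published inequality for the Airy function.

## 1. Introduction

The plane Couette flow has no growing mode at any Reynolds number [9], yet it becomes turbulent in experiments. Trefethen et al. [11] therefore asked how fast its basin of attraction shrinks as $Re\to\infty$. For a given norm, one seeks the least $\beta$ such that all perturbations much smaller than $Re^{-\beta}$ remain close to the laminar flow. Chapman's asymptotic analysis [3] predicts $\beta=1$.

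On $\mathbb T\times\mathbb R\times\mathbb T$, Bedrossian, Germain and Masmoudi obtained $\beta\le1$ in Gevrey classes [2] and $\beta\le\frac32$ in Sobolev spaces [1]. Wei and Zhang [12] reached $\beta\le1$ in $H^2$. For nonslip walls, Chen, Li, Wei and Zhang [4] treated the two-dimensional problem, and Chen, Wei and Zhang [5] proved $\beta\le1$ in three dimensions. We know of no other proof of the last result. Its recent extension to the Boussinesq system [7] quotes the linear theory of [5].

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\Omega=\mathbb T\times[-1,1]\times\mathbb T$ and $\nu=Re^{-1}$. A perturbation $u$ of $(y,0,0)$ satisfies
$$
\begin{cases}
\partial_tu-\nu\Delta u+y\partial_xu+u^2e_1+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\\
u|_{y=\pm1}=0,\qquad u|_{t=0}=u_0.
\end{cases}\tag{1.1}
$$
Write $\bar g$ for the mean of $g$ in $x$, and $g_{\ne}=g-\bar g$.

**Theorem 1.1** (Chen–Wei–Zhang [5]). *There are constants $\nu_0,c_0,\epsilon,C>0$ with the following property. Let $0<\nu\le\nu_0$, and let $u_0\in H^2\cap H^1_0(\Omega)$ be divergence free with $\|u_0\|_{H^2}\le c_0\nu$. Then the solution of (1.1) is global. Its zero mode satisfies*
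$$\|\bar u^1(t)\|_{H^2}+\|\bar u^1(t)\|_{L^\infty}\le C\nu^{-1}\min(\nu t+\nu^{2/3},e^{-\nu t})\|u_0\|_{H^2},\tag{1.2}$$
$$\|\bar u^2(t)\|_{H^2}+\|\bar u^3(t)\|_{H^1}+\|(\bar u^2,\bar u^3)(t)\|_{L^\infty}\le Ce^{-\nu t}\|u_0\|_{H^2}.\tag{1.3}$$
*Its nonzero modes satisfy*
$$
\begin{aligned}
&\|(\partial_x,\partial_z)\partial_xu_{\ne}\|_{L^2}+\|(\partial_x,\partial_z)\nabla u^2_{\ne}\|_{L^2}+\|(\partial_x^2+\partial_z^2)u^3_{\ne}\|_{L^2}+\nu^{1/4}\|u^2_{\ne}\|_{H^2}\\
&\quad+\nu^{1/3}\|(u^1_{\ne},u^3_{\ne})\|_{H^1}+\|u^2_{\ne}\|_{L^\infty}+\nu^{1/6}\|(u^1_{\ne},u^3_{\ne})\|_{L^\infty}\le Ce^{-2\epsilon\nu^{1/3}t}\|u_0\|_{H^2}
\end{aligned}\tag{1.4}
$$
*at each time $t$, and*
$$\|u_{\ne}\|_{L^\infty L^2}+\sqrt\nu\|t(u^1_{\ne},u^3_{\ne})\|_{L^2L^2}+\|\nabla u^2_{\ne}\|_{L^\infty L^2}+\|\nabla u^2_{\ne}\|_{L^2L^2}\le C\|u_0\|_{H^2}.\tag{1.5}$$

Two remarks on the proof are in order.

1. No result proved in [5] is assumed. We use standard elliptic and local Navier–Stokes theory [10], and the Airy inequality of [4] stated in Lemma 4.1. The proof in [5] quotes the same inequality.
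2. The central estimate is Proposition 5.1. On nonzero modes, it bounds the $L^2$ resolvent of a streak by $C\nu^{-2/3}$. We have not found this bound in the literature.

**Notations.**

- $\|\cdot\|$ is the $L^2$ norm. Integrals $\int gg'$ carry no complex conjugation.
- We first fix a small $\gamma\le\frac18$ and put $\epsilon=\gamma/5$. Then we choose $\varepsilon_0$ and $\nu_0$, and finally $c_0$. Constants in $\lesssim$ do not depend on $\varepsilon_0,c_0,\nu,T$, the wave numbers or the spectral parameter.
- $u^\perp=(u^2,u^3)$, $D=(\partial_x,\partial_z)$, $\tau=\nu^{1/3}t$ and $\|g\|_{p,a}=\|e^{a\tau}g\|_{L^p(0,T;L^2)}$.
- $Q(u,v)=u\cdot\nabla v+v\cdot\nabla u$ and $A_Vv=\mathbb P\big(\nu\Delta v-Q(Ve_1,v)\big)$, with nonslip conditions. Here $\mathbb P$ is the Leray projection.
- A real function $V(y,z)$ is *admissible* if $V=y$ on the walls and $\|V-y\|_{H^4}\le\varepsilon_0$. We then put $\kappa=V_z/V_y$ and $Z=\partial_z-\kappa\partial_y$. Thus $ZV=0$, and $Z$ is tangent to the walls.

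## 2. Key ideas and ingredients of the proof

### 2.1. The scheme of [12] and [5]

By lift-up, $\bar u^1$ grows like $c_0\nu t$. Treating it as a perturbation of the Couette flow costs a factor $1+\tau$. One therefore estimates a strong norm at the rate $e^{-2\epsilon\tau}$ using $A_y$, and a weaker norm at the rate $e^{-3\epsilon\tau}$ using $A_{y+\bar u^1}$. We keep this scheme and borrow the following ideas.

- From [12]: the derivative $Z$, the unknown $w=u\cdot\nabla V$ (up to a factor $V_y$), and the use of $[\Delta,V\partial_x]$ to cancel the worst viscous term in the equation for $w$.
- From [4, 5]: the multipliers in Lemmas 3.1 and 3.2, the Airy correctors, and the treatment of $V-y$ as a perturbation in the boundary layer.
- From [5]: the splitting of the pressure into Neumann and harmonic parts, the freezing of $V$ on intervals of length $\nu^{-1/3}$, and the form of the norms and anisotropic inequalities.

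### 2.2. New ingredients

In [5], the equation for $w$ is repaired by subtracting a singular part and a boundary corrector. The new unknown has nonzero Neumann data, which calls for a further resolvent theory. This occupies much of Sections 4–9 there, and the resulting norms depend on $V$.

We leave $w$ unchanged and test its equation against the solution of one scalar adjoint problem. Only two of the resulting terms resist a direct estimate. Each satisfies an identity that bounds it (Lemma 5.3).

The force is then measured in $L^2$, a norm independent of $V$. So the passage to a time-dependent streak is a Neumann series, and the nonlinear estimates never involve $\kappa$. Finally, we obtain the frozen profiles from time averages of $\bar u^1$. This removes the auxiliary evolution equations and wall-weighted estimates used for the zero mode in [5].

## 3. Resolvent estimates with Dirichlet boundary condition

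### 3.1. Rescaling

In Sections 3–5 we fix an admissible $V$, a streamwise wave number $k\ge1$, and $\sigma\in\mathbb C$ with
$$\operatorname{Re}\sigma\ge-\gamma\delta,\qquad\delta=(\nu k^2)^{1/3}.$$
Unless stated otherwise, $\delta\le1$. Multiply $x,y,z,V$ and the pressure by $k$. The wave number becomes $1$, the viscosity becomes $\delta^3$, and the cross-section becomes $(-k,k)\times(\mathbb R/2\pi k\mathbb Z)$. Sobolev and elliptic constants there are uniform in $k$.

In these sections we write
$$\nabla=(\partial_y,\partial_z),\quad\Delta_0=\partial_y^2+\partial_z^2,\quad\Delta=\Delta_0-1,\quad\partial_n=\nabla V\cdot\nabla,\quad\rho=k-|y|.$$
The rescaled profile satisfies
$$\|\nabla^2V\|_{H^2}+\|\nabla(V-y)\|_{L^\infty}\lesssim\varepsilon_0,\qquad|V-y|+|\kappa|\lesssim\varepsilon_0\rho.\tag{3.1}$$

In the coordinates $(r,z)=(V(y,z),z)$ we have $Z=\partial_z$. Let $\|g\|_{\Gamma_r}$ be the $L^2(dz)$ norm on the curve $\{V=r\}$. Integrating $\partial_r|g|^2$ and $\partial_r|g|^4$, and using $H^1\subset L^6$, gives
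$$\sup_r\|g\|^2_{\Gamma_r}\lesssim\|g\|\|g\|_{H^1},\qquad\sup_r\|gg'\|_{\Gamma_r}\lesssim\|g\|_{H^1}\|g'\|_{H^1}.\tag{3.2}$$
Together with the Sobolev inequality in $z$, this gives
$$\|gg'\|\lesssim\|g\|_{H^1}\|(1,Z)g'\|,\qquad\|g\|_{L^\infty}\lesssim\|(1,Z)g\|_{H^1}.\tag{3.3}$$

Put
$$\lambda=-\operatorname{Im}\sigma,\quad Y=V-i\sigma,\quad\langle Y\rangle=|Y|+\delta,\quad d=\delta+\min(1,|\lambda-k|,|\lambda+k|).$$
Thus $\operatorname{Re}Y=V-\lambda$, and $d$ measures the distance from the critical layer to the walls. We use the norms
$$[g]=\sup_r\delta^{-1/2}\|g\|_{L^2(|V-r|<\delta)},\qquad\|g\|_*=\delta^{1/2}\|g\|+\delta^{3/2}\|g\|_{H^1}+\delta^{5/2}\|g\|_{H^2}.$$
Clearly $[g]\lesssim\sup_r\|g\|_{\Gamma_r}$. Summing over strips of width $\delta$ gives
$$\|g/\langle Y\rangle^j\|\lesssim\delta^{1/2-j}[g],\qquad j=1,2.\tag{3.4}$$

The operator $\mathcal L=-\delta^3\Delta+iY$ is symmetric for the pairing $\int gg'$, and
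$$\Delta\mathcal L=\mathcal L\Delta+2i\partial_n+i\Delta_0V,\qquad[\mathcal L,Z]=\delta^3(2\nabla\kappa\cdot\nabla+\Delta_0\kappa)\partial_y.\tag{3.5}$$
By (3.1), $[\mathcal L,Z]$ has norm $O(\delta^3)$ from $H^2$ to $L^2$ and from $H^1$ to $H^{-1}$.

### 3.2. Resolvent estimates

**Lemma 3.1.** *With Dirichlet conditions, $\mathcal L$ has an inverse $R$, and*
$$\delta^{1/2}\|R\phi\|_*+\|YR\phi\|\lesssim\|\phi\|,\tag{3.6}$$
$$\delta^2\|R\phi\|+\delta^3\|R\phi\|_{H^1}\lesssim\|\phi\|_{H^{-1}}.\tag{3.7}$$

*Proof.* Let $\mathcal LU=\phi$ with $\|\phi\|\le1$. Put $n_0=\delta\|U\|$, $n_1=\delta^2\|U\|_{H^1}$ and $n_2=\|(V-\lambda)U\|$. Take the real part of the inner product with $U$, and the imaginary part of the inner product with $(V-\lambda)U$. Use also $\int V_y|U|^2=-\int(V-\lambda)\partial_y|U|^2$. These three identities give
$$n_1^2\le n_0+\gamma n_0^2,\qquad n_2^2\le C(1+n_0n_1),\qquad n_0^2\le Cn_1n_2,$$
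with $C$ absolute. If $n_0\ge1/\gamma$, they imply $n_0^4\le C'\gamma n_0^4$, which is impossible for small $\gamma$. Hence $n_0+n_1+n_2\lesssim1$.

The first identity also gives $\operatorname{Re}\sigma\,\|U\|\le1$. So $\|YU\|\lesssim1$, and the equation bounds $\delta^3\|\Delta U\|$. This proves (3.6), and invertibility follows from the Fredholm alternative. Transposing the bound for $R:L^2\to H^1_0$ gives the $L^2$ part of (3.7). The first identity then gives the $H^1$ part. ∎

Let $\zeta=\min(1,\rho/\delta)$ and $\chi=-i\overline Y/\max(|Y|,\delta)^2$. Then $iY\chi=1$ for $|Y|\ge\delta$. Moreover $|\chi|\lesssim\langle Y\rangle^{-1}$, $|\nabla\chi|\lesssim\langle Y\rangle^{-2}$ and $Z\chi=0$.

**Lemma 3.2.** *We have*
$$\|R\phi\|_*\lesssim[\phi]+\delta^{1/2}\|\zeta\phi\|_{H^1}\lesssim[\phi]+\delta^{1/2}\|\phi\|_{H^1}.\tag{3.8}$$
*If $\phi\in H^1_0$, then also*
$$\|R\phi\|_{H^1}\lesssim\|\phi/\langle Y\rangle^2\|+\|(\phi,\nabla\phi)/\langle Y\rangle\|.\tag{3.9}$$

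*Proof.* We have $\|\phi\|_{L^2(\rho<\delta)}\lesssim\delta^{1/2}[\phi]$. This gives the second inequality in (3.8) and, by (3.6), handles $(1-\zeta)\phi$. So assume $\phi\in H^1_0$, and put $U=R\phi$. Then
$$\mathcal L(U-\chi\phi)=(1-iY\chi)\phi+\delta^3\Delta(\chi\phi).$$
By Lemma 3.1, $\delta^{-1}\|U-\chi\phi\|+\|U\|_{H^1}$ is bounded by the right side of (3.9). With (3.4), this gives the $L^2$ and $H^1$ parts of (3.8). For the $H^2$ part, take the inner product of $\mathcal LU=\phi$ with $-\Delta U$:
$$\delta^3\|\Delta U\|^2\lesssim\big(\|U\|+\delta\|U\|_{H^1}+\|\phi\|_{H^1}\big)\|U\|_{H^1}.\qquad∎$$

### 3.3. Weak type estimates

We use two classes of test functions:
$$
\begin{aligned}
\mathcal K&=\Big\{\psi\in H^2\cap H^1_0:\ \|\psi\|_{H^1}+\sup_r\|(\psi,\nabla\psi)\|_{\Gamma_r}+\delta^{1/2}\|\psi\|_{H^2}\le1\Big\},\\
\mathcal K'&=\big\{\psi\in H^1_0:\ \|\psi\|+\delta\|\psi\|_{H^1}\le\delta^{3/2}\big\}.
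\end{aligned}
$$
For $\psi_0\in\mathcal K$ we always write
$$\Phi_0=R\psi_0,\qquad B=\delta^3\Delta\Phi_0=iY\Phi_0-\psi_0\in H^2\cap H^1_0.$$

**Lemma 3.3.** *For $\psi_0\in\mathcal K$,*
$$\|(1,Z)\Phi_0\|_*\lesssim1,\qquad\|\Phi_0\|_{H^1}+\delta\|\Phi_0\|_{H^2}\lesssim d\delta^{-3/2},\tag{3.10}$$
$$\|B\|_*+\delta^{-1/2}\|\langle Y\rangle B\|\lesssim d\delta,\qquad\|ZB\|+\delta\|ZB\|_{H^1}\lesssim\delta^{1/2}.\tag{3.11}$$

*Proof.* The first bound follows from (3.6), (3.8) and $Z\Phi_0=RZ\psi_0+R[\mathcal L,Z]\Phi_0$. Since $\psi_0$ vanishes on the walls,
$$\|\psi_0\|_{\Gamma_r}\lesssim\min(1,k-|r|)\le d+|r-\lambda|.$$
Hence (3.9) gives $\|\Phi_0\|_{H^1}\lesssim d\delta^{-3/2}$. By (3.5),
$$\mathcal LB=\delta^3g,\qquad g=\Delta\psi_0-2i\partial_n\Phi_0-i(\Delta_0V)\Phi_0.\tag{3.12}$$
Here $\|g\|\lesssim d\delta^{-3/2}$. So (3.6) gives the bound on $B$, and with it the bound on $\|\Phi_0\|_{H^2}$.

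Finally, $[Z,\partial_n]$ is a vector field with $H^2$ coefficients. Therefore
$$\|Zg\|_{H^{-1}}\lesssim\|\psi_0\|_{H^2}+\|(1,Z)\Phi_0\|\lesssim\delta^{-1/2}.$$
Apply (3.7) to $\mathcal LZB=\delta^3Zg+[\mathcal L,Z]B$. ∎

Call a function *$M$-tame* if it is a sum of boundedly many terms $g$, $Zg$ or $gg'$, with $\|g\|_{H^1}\lesssim M$ and $\|g'\|_{H^1}\lesssim1$.

**Lemma 3.4.** *If $\psi_0\in\mathcal K$ and $P$ is $M$-tame, then $|\int\Phi_0P|\lesssim M$.*

*Proof.* Multiplication by the Jacobian $1/V_y$ preserves tameness, so we may integrate with respect to $dr\,dz$. Write
$$\Phi_0=\chi\psi_0+\Theta,\qquad\Theta=(1-iY\chi)\Phi_0+\chi B.$$
Lemma 3.3 gives $\|\langle Y\rangle(1,Z)\Theta\|\lesssim\delta^{1/2}$. In the terms $Zg$, move $Z$ onto $\Theta$. Then (3.2) and (3.4) give $|\int\Theta P|\lesssim M$.

The other part is $\int\chi m\,dr$, where $m(r)=\int\psi_0P\,dz$. We claim that $\|m\|_{H^1_0(-k,k)}\lesssim M$. For $P=Zg$, use
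$$m'=\int(\partial_r\psi_0\,\partial_zg-\partial_z\psi_0\,\partial_rg)\,dz$$
and the definition of $\mathcal K$. For $P=g$ or $gg'$, put the differentiated factor in $L^2$ and apply (3.2) to the others.

Extend $m$ by zero. The function $\chi(r)$ is uniformly bounded in $L^2(|r-\lambda|>1)$. On $|r-\lambda|\le1$ we have $|m(r)-m(\lambda)|\le|r-\lambda|^{1/2}\|m'\|$. Also $|\int_{|r-\lambda|\le1}\chi\,dr|\le\pi$, because the odd part cancels and the even part is at most $|\operatorname{Re}\sigma|/|Y|^2$. Hence $|\int\chi m\,dr|\lesssim M$. ∎

## 4. The homogeneous OS equation and the nonslip condition

We quote the following fact from [4, Section 8]; see also [6, Lemma 9.8]. It goes back to Romanov [9].

**Lemma 4.1.** *Let $A_0(\mu)=\int_{e^{i\pi/6}\mu}^\infty\operatorname{Ai}(s)\,ds$. There are $c,C,\gamma_0>0$ such that, for $\operatorname{Im}\mu\le\gamma_0$, we have $A_0(\mu)\ne0$ and*
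$$\Big|\frac{A_0'(\mu)}{A_0(\mu)}\Big|\le C(1+|\mu|^{1/2}),\qquad\operatorname{Re}\frac{A_0'(\mu)}{A_0(\mu)}\le-c(1+|\mu|^{1/2}).$$

We take $\gamma\le\gamma_0$. A subscript $\ell\in k^{-1}\mathbb Z$ denotes a Fourier coefficient in $z$. For fixed $\ell$, put $\eta=(1+\ell^2)^{1/2}$ and
$$\mathcal L_0=-\delta^3(\partial_y^2-\eta^2)+\sigma+iy,\qquad h_\pm=\frac{\sinh\eta(k\pm y)}{\sinh2\eta k}.$$
Define the widths of the two boundary layers by $b_\pm^{-2}=\delta^{-2}+\delta^{-3}|\sigma\pm ik+\delta^3\eta^2|$. Taking real and imaginary parts shows that
$$b_\pm\le b:=\min(\eta^{-1},\delta^{3/2}d^{-1/2})\le\delta.$$

**Lemma 4.2.** *The equation $\mathcal L_0\omega=0$ has a basis of solutions $\omega_\pm$ with $\int\omega_\pm h_\pm\,dy=1$, $\int\omega_\pm h_\mp\,dy=0$ and*
$$|\omega_\pm|\lesssim b_+^{-1}e^{-c\rho/b_+}+b_-^{-1}e^{-c\rho/b_-}.\tag{4.1}$$

*Proof.* Put $s=y+k$, $\mu=-i(\sigma-ik+\delta^3\eta^2)/\delta$ and $W(s)=A_0(\mu+s/\delta)/A_0(\mu)$. Then $\operatorname{Im}\mu\le\gamma$ and $\mathcal L_0W'=0$. For each $t>0$, we have $|\mu+t'|\gtrsim|\mu|+t$ for at least half of the $t'\in[0,t]$. So Lemma 4.1 gives
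$$|W|\le e^{-cs/b_--c(s/\delta)^{3/2}},\qquad|W'|\lesssim b_-^{-1}e^{-cs/b_-}.$$
The function $h_-$ decreases from $1$ to $0$, and $h_-\gtrsim1$ at $s=1/\eta\ge b_-$. Therefore
$$\Big|\int W'h_-\Big|=\Big|1+\int Wh_-'\Big|\ge\int(1-e^{-cs/b_-})|h_-'|\gtrsim1.$$
By convexity $h_+\le s/2k$, so $|\int W'h_+|\lesssim\delta/k\le\nu_0^{1/3}$.

Reflection in $y$ and conjugation give the corresponding solution at the upper wall. For small $\nu_0$, the matrix of moments of these two solutions against $h_\pm$ has a bounded inverse. ∎

In particular, $\|\rho^j\omega_\pm\|\lesssim b^{j-1/2}$ for $j=1,2,3$. Pairing with $\omega_\pm$ gives the following rule:
$$\Phi\in H^2_0(-k,k),\quad h''=\eta^2h,\quad\mathcal L_0\Phi=g+h\quad\Longrightarrow\quad h(\pm k)=-\int\omega_\pm g\,dy.\tag{4.2}$$

**Lemma 4.3.** *Let $\psi=\psi_0+\psi_1$ with $\psi_0\in\mathcal K$ and $\psi_1\in\mathcal K'$. There is $\Phi\in H^2_0$ such that $\Delta\mathcal L\Phi=\Delta\psi$ and $\|\Phi-\Phi_0\|_*\lesssim\delta$.*

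*Proof.* The map $\Delta\mathcal L:H^2_0\to H^{-2}$ is Fredholm of index zero. It suffices to prove the bound for every solution, since the case $\psi=0$ then gives injectivity.

Put $h=\mathcal L\Phi-\psi$, so that $\Delta h=0$. Let $|h|_\partial$ be its $L^2$ norm on the walls. Apply (4.2) to each mode, with $g=\psi-i(V-y)\Phi$. Since $\psi$ vanishes on the walls,
$$|h_\ell(\pm k)|\lesssim\delta^{1/2}\|e^{-c\rho/2\delta}\partial_y\psi_\ell\|+b^{5/2}\big\|\big(\rho^{-3}(V-y)\Phi\big)_\ell\big\|.$$
We have $[\nabla\psi]\lesssim1$ and $b^{5/2}\le\delta^{7/2}/d$. Sum over $\ell$, using (3.1) and Hardy's inequality $\|\Phi/\rho^2\|\lesssim\|\Phi\|_{H^2}$. This gives
$$|h|_\partial\lesssim\delta+\varepsilon_0\delta^{7/2}d^{-1}\|\Phi\|_{H^2}.\tag{4.3}$$

Next, $|h_\pm|+\eta^{-1}|h_\pm'|\lesssim e^{-\eta\rho}$. Hence
$$\sup_y\big(\|h\|_{L^2_z}+\rho\|\partial_yh\|_{L^2_z}\big)+\|\rho^{1/2}(h,\nabla h)\|\lesssim|h|_\partial.$$
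The curve $\{V=r\}$ lies in $|y-r|\le\frac12(k-|r|)$. Integrating $\partial_yh$ from the line $y=r$ therefore gives $\|h\|_{\Gamma_r}\lesssim|h|_\partial$. Since $\zeta^2\le\rho/\delta$, (3.8) yields $\|Rh\|_*\lesssim|h|_\partial$.

As $\Phi-\Phi_0=R(\psi_1+h)$, we conclude from (3.6) and (3.10) that
$$\|\Phi-\Phi_0\|_*\lesssim\delta+|h|_\partial,\qquad\|\Phi\|_{H^2}\lesssim\delta^{-5/2}(d+|h|_\partial).$$
Now (4.3) reads $|h|_\partial\lesssim\delta+\varepsilon_0|h|_\partial$, and the lemma follows. ∎

## 5. Resolvent estimates for the full linearized NS system

The next statement is in the original variables.

**Proposition 5.1.** *Let $V$ be admissible and $\operatorname{Re}\sigma\ge-\gamma\nu^{1/3}$. Then $\sigma-A_V$ is invertible on solenoidal fields with zero mean in $x$. Moreover, $(\sigma-A_V)u=f$ implies*
$$\|u\|_V:=\nu^{2/3}\big(\|\partial_xu\|+\|Zu^\perp\|\big)+\nu\|\nabla u\|\lesssim\|f\|.$$

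Since $A_V$ has compact resolvent, only the estimate needs proof. We may consider one mode $k\ge1$. After rescaling, and with $w=u^\perp\cdot\nabla V$, the system is
$$\mathcal Lu^1+w+ip=f^1,\qquad\mathcal Lu^\perp+\nabla p=f^\perp,\qquad iu^1+\nabla\cdot u^\perp=0.\tag{5.1}$$
It implies $\Delta p=-2iw$ and $u^2,w\in H^2_0$. It is enough to show that
$$\delta^2\big(\|u\|+\|Zu^\perp\|\big)+\delta^3\|u\|_{H^1}\lesssim\|f\|.\tag{5.2}$$
For $\delta\ge1$, this follows from the energy inequality
$$\delta^3\|u\|_{H^1}^2\le\big(\tfrac12\|\nabla V\|_{L^\infty}+\gamma\delta\big)\|u\|^2+\|f\|\|u\|.$$
So let $\delta\le1$, and put
$$F=\delta^{-3/2}\|f\|,\qquad\mathcal E=F+\|w\|+\delta^{1/2}\big(\|u\|+\|w\|_{H^1}\big).$$
We shall prove $\mathcal E\lesssim F$ with the help of two lemmas.

### 5.1. The pressure

**Lemma 5.2.** *There is $q$ with $\Delta q=0$, $\|q\|_{H^1}\lesssim\|f\|$ and $\|p-q\|_{H^2}\lesssim\|w\|+\varepsilon_0\mathcal E$.*

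*Proof.* Write $p=p^N+p^S$, where $\Delta p^N=-2iw$ with zero Neumann data. Then $\|p^N\|_{H^2}\lesssim\|w\|$ and $\Delta p^S=0$.

Put $g=\rho^{-2}(V-y)u^2$. Since $u^2=w/V_y-\kappa u^3$, (3.1) and Hardy's inequality give $\|g\|\lesssim\varepsilon_0\delta^{-1/2}\mathcal E$. Since $f$ is solenoidal and tangent to the walls, $\|f^2_\ell/\rho\|\lesssim\|\partial_yf^2_\ell\|\le\eta\|f_\ell\|$.

Apply (4.2) to the equation for $u^2$, with $h=-\partial_yp^S$. Using Hardy's inequality for $\partial_yp^N$, we get
$$|\partial_yp^S_\ell(\pm k)|\lesssim b^{1/2}\big(\eta\|f_\ell\|+n_\ell\big),\qquad n_\ell=\|\partial_y^2p^N_\ell\|+\delta\|g_\ell\|.$$
Because $b\le1/\eta$, the $\ell$-th mode of the harmonic function $p^S$ has $H^j$ norm $\lesssim\eta^{j-2}(\eta\|f_\ell\|+n_\ell)$ for $j=1,2$. Take for $q$ the sum of those modes of $p^S$ for which $\eta\|f_\ell\|\ge n_\ell$. ∎

Replace $p$ by $p-q$ and $f$ by $f-(iq,\nabla q)$. The system (5.1), the relations $\Delta p=-2iw$ and $if^1+\nabla\cdot f^\perp=0$, and the bound $\|f\|\lesssim\delta^{3/2}F$ all remain valid. Now $u^\perp=R(f^\perp-\nabla p)$, and incompressibility reads
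$$Zu^3=\kappa_yu^3-iu^1-\partial_y(w/V_y).$$
Hence Lemmas 3.1 and 3.2 give
$$\|p\|_{H^2}+\|u^\perp\|_*\lesssim F+\|w\|+\varepsilon_0\mathcal E\lesssim\mathcal E,\qquad\|Zu^\perp\|\lesssim\delta^{-1/2}\mathcal E.\tag{5.3}$$

The equation for $w$ is
$$\mathcal Lw+\partial_np=f^\perp\cdot\nabla V-\delta^3K,\qquad K=2\nabla^2V:\nabla u^\perp+\nabla\Delta_0V\cdot u^\perp.\tag{5.4}$$
By (5.3), $\|K\|\lesssim\varepsilon_0\delta^{-3/2}\mathcal E$.

Substituting $\partial_z=Z+\kappa\partial_y$ expresses each second derivative of $p$ through $\Delta p$, $p$ and $Z\nabla p$. Also $aZ\nabla p=Z(a\nabla p)-(Za)\nabla p$. So, for $\|a\|_{H^2}\lesssim1$ and $j,m\in\{y,z\}$,
$$a\,\partial_j\partial_mp=-2ia\,\frac{V_jV_m}{|\nabla V|^2}\,w+\text{an $\mathcal E$-tame function}.\tag{5.5}$$

### 5.2. Two cancellations

For the next two integrals, the Cauchy–Schwarz inequality would lose $\delta^{-1/2}$ and $\delta^{-1}$ respectively.

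**Lemma 5.3.** *If $\psi_0\in\mathcal K$ and $\|a\|_{H^2}\le1$, then*
$$\Big|\int aw\Phi_0\Big|+\Big|\int aB\,\partial_nu^3\Big|\lesssim\mathcal E.$$

*Proof.* **Step 1.** Let $J=\int aw\Phi_0$ and $\beta=a/V_y$. By interpolation and (5.3),
$$\|\nabla w\|_{L^4}+\|w\|_{L^\infty}\lesssim\|w\|_{H^1}^{1/2}\|w\|_{H^2}^{1/2}\lesssim\delta^{-3/2}\mathcal E.$$
So (5.4) gives $\|\mathcal L(\beta w)+\beta\partial_np\|\lesssim\delta^{3/2}\mathcal E$. Pair this function with $\partial_y\Phi_0$, whose norm is $O(\delta^{-3/2})$. Since $\beta w\in H^2_0$ and $\Phi_0\in H^1_0$, no boundary terms arise, and
$$\int\beta w\,\mathcal L\partial_y\Phi_0=\int\Phi_0\,\partial_y(\beta\partial_np)+O(\mathcal E).$$
We have $\mathcal L\partial_y\Phi_0=\partial_y\psi_0-iV_y\Phi_0$, so the left side is $-iJ+O(\mathcal E)$. By (5.5) and Lemma 3.4, the right side is $-2iJ+O(\mathcal E)$. Hence $J=O(\mathcal E)$.

**Step 2.** Write $U=u^3$. Choose a cutoff $\theta(y)$ that vanishes for $\rho\le d/8$, equals $1$ for $\rho\ge d/4$, and satisfies $|\theta^{(j)}|\lesssim d^{-j}$. Where $\theta\ne1$ we have $\langle Y\rangle\ge d/2$. So (3.11) and (5.3) give
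$$\Big|\int(1-\theta)aB\,\partial_nU\Big|\lesssim d^{-1}\|\langle Y\rangle B\|\|U\|_{H^1}\lesssim\mathcal E.$$
Now put $\beta=\theta a$ and
$$I=\delta^3\int\beta\,\Delta\Phi_0\,\partial_nU,\qquad I'=\delta^3\int\beta\,\Delta U\,\partial_n\Phi_0.$$
It remains to bound $I$. We bound $I+I'$ and $I-I'$.

For $X=\beta\nabla V$, Rellich's identity [8] gives
$$I+I'=\delta^3\int\Big((\nabla\cdot X)(\nabla U\cdot\nabla\Phi_0+U\Phi_0)-\sum_{j,m}(\partial_jX_m+\partial_mX_j)\partial_jU\,\partial_m\Phi_0\Big).$$
By (3.3) and (3.10),
$$|I+I'|\lesssim\delta^3\|U\|_{H^1}\big(d^{-1}\|\Phi_0\|_{H^1}+\|(1,Z)\Phi_0\|_{H^1}\big)\lesssim\mathcal E.$$

Next, (3.5) and (5.1) give
$$\mathcal L\Delta U=-2i\partial_nU+\Delta f^3+2i\partial_zw-i(\Delta_0V)U.$$
Pair this with $\beta B\in H^2_0$. The last three terms contribute at most a constant times
$$\|f\|\|B\|_{H^2}+(\|w\|_{H^1}+\|U\|)\|B\|\lesssim\mathcal E.$$
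Thus $\int\Delta U\,\mathcal L(\beta B)=-2iI+O(\mathcal E)$.

On the other hand, (3.12) gives $\mathcal L(\beta B)=\delta^3(-2i\beta\partial_n\Phi_0+e)$, where
$$e=\beta\Delta\psi_0-i\beta(\Delta_0V)\Phi_0-2\nabla\beta\cdot\nabla B-B\Delta_0\beta.$$
By (3.3), Lemma 3.3 and $d\ge\delta$,
$$\|e\|\lesssim\delta^{-1/2}+\|(1,Z)B\|_{H^1}+d^{-1}\|B\|_{H^1}+d^{-2}\|B\|\lesssim\delta^{-1/2}.$$
Since $\|\Delta U\|\lesssim\delta^{-5/2}\mathcal E$, the same integral equals $-2iI'+O(\mathcal E)$. Hence $I-I'=O(\mathcal E)$. ∎

### 5.3. Proof of Proposition 5.1

**Step 1.** We claim that
$$\Big|\int w\,\Delta\psi\Big|\lesssim F+\varepsilon_0\mathcal E\qquad\text{for all }\psi\in\mathcal K+\mathcal K'.\tag{5.6}$$
Take $\Phi$ from Lemma 4.3. Using (3.5), $\Delta p=-2iw$ and $w,\Phi\in H^2_0$, we compute
$$
\begin{aligned}
\int\mathcal Lw\,\Delta\Phi&=\int w\big(\Delta\psi-2i\partial_n\Phi-i(\Delta_0V)\Phi\big),\\
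\int\partial_np\,\Delta\Phi&=2i\int w\big(\partial_n\Phi+(\Delta_0V)\Phi\big)+\int\Phi\big(2\nabla^2V:\nabla^2p+\nabla\Delta_0V\cdot\nabla p\big).
\end{aligned}
$$
Add these identities. The terms containing $\partial_n\Phi$ cancel, and (5.4) gives
$$\int w\,\Delta\psi=\int(f^\perp\cdot\nabla V)\Delta\Phi-\delta^3\int K\Delta\Phi-\int P\Phi,\tag{5.7}$$
where
$$P=i(\Delta_0V)w+2\nabla^2V:\nabla^2p+\nabla\Delta_0V\cdot\nabla p,\qquad\|P\|\lesssim\varepsilon_0\mathcal E.$$

Since $\partial_n\Phi\in H^1_0$, we have $\int f^\perp\cdot\nabla\partial_n\Phi=i\int f^1\partial_n\Phi$. Moreover,
$$(\Delta_0\Phi)\nabla V-(\nabla^2\Phi)\nabla V=V_y\,(Z\partial_z\Phi,\,-Z\partial_y\Phi).$$
So the first term on the right of (5.7) is $\lesssim\|f\|\|(1,Z)\Phi\|_{H^1}$. This is $\lesssim F$, by (3.10) and $\|\Phi-\Phi_0\|_{H^2}\lesssim\delta^{-3/2}$.

In the other two terms, Lemma 4.3 lets us replace $\Phi$ by $\Phi_0$ at a cost $O(\varepsilon_0\mathcal E)$. Express $\nabla$ through $\partial_n$ and $Z$, and substitute $u^2=w/V_y-\kappa u^3$. This gives $K=a\,\partial_nu^3+K'$ with $\|a\|_{H^2}\lesssim\varepsilon_0$. By (3.3) and (5.3),
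$$\|K'\|\lesssim\varepsilon_0\big(\|w\|_{H^1}+\|(1,Z)u^\perp\|\big)\lesssim\varepsilon_0\delta^{-1/2}\mathcal E.$$
Lemma 5.3 and $\|B\|\lesssim\delta^{1/2}$ now give $|\int KB|\lesssim\varepsilon_0\mathcal E$.

By (5.5), $P$ is the sum of $a'w$, with $\|a'\|_{H^2}\lesssim\varepsilon_0$, and an $\varepsilon_0\mathcal E$-tame function. Lemmas 5.3 and 3.4 give $|\int P\Phi_0|\lesssim\varepsilon_0\mathcal E$. This proves (5.6).

**Step 2.** We use three kinds of $\psi\in H^1_0$.

- If $\|\Delta\psi\|\le1$, then $\psi\in C\mathcal K$ by (3.2).
- If $\Delta\psi$ is supported in a strip $|V-r|<\delta$ and $\|\Delta\psi\|\le\delta^{-1/2}$, then $\psi\in C\mathcal K$ by Lemma A.1.
- If $\|\psi\|_{H^1}\le\delta^{1/2}$, put $\psi_0=(1-\delta^2\Delta)^{-1}\psi$, with Dirichlet conditions. The spectral theorem gives $\|\psi_0\|_{H^1}+\delta\|\psi_0\|_{H^2}\lesssim\delta^{1/2}$ and $\psi-\psi_0\in C\mathcal K'$. Then $\psi_0\in C\mathcal K$ by (3.2).

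By duality, (5.6) yields
$$\|w\|+[w]+\delta^{1/2}\|w\|_{H^1}\lesssim F+\varepsilon_0\mathcal E.$$
The same bound holds for $\|u^\perp\|_*$ by (5.3). It holds for $\|u^1\|_*$ by (3.6) and (3.8), since $u^1=R(f^1-ip-w)$. Therefore $\mathcal E\lesssim F+\varepsilon_0\mathcal E$. For small $\varepsilon_0$ we obtain $\|u\|_*+\delta^{1/2}\|Zu^\perp\|\lesssim F$, which implies (5.2). ∎

## 6. Space-time estimates of the linearized equation

We return to the original variables. All fields in this section have zero mean in $x$, and forces are extended by zero for $t>T$.

### 6.1. The Couette flow

Put $\mathcal Dv=D(\partial_xv,\ \partial_zv^\perp,\ \nabla v^2)$ and
$$
\begin{aligned}
\|v\|_{X_a}={}&\|\mathcal Dv\|_{\infty,a}+\nu^{1/6}\|\mathcal Dv\|_{2,a}+\nu^{1/2}\|\nabla\mathcal Dv\|_{2,a}+\|\nabla v^2\|_{2,a}\\
&+\nu^{1/4}\|\Delta v^2\|_{\infty,a}+\nu^{1/3}\|D\nabla v\|_{\infty,a}+\nu^{5/6}\|D\Delta v\|_{2,a}.
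\end{aligned}
$$

**Proposition 6.1.** *Let $0\le a\le4\epsilon$. Suppose $\partial_tv-A_yv=\mathbb Pf$, where $v\in C([0,T];H^2)$ is smooth for $t>0$. Then*
$$\|v\|_{X_a}\lesssim\|v(0)\|_{H^2}+\nu^{-1/2}\|(\partial_xf,\partial_zf^\perp)\|_{2,a}+\nu^{-1/6}\|\partial_zf^1\|_{2,a}.$$

It suffices to treat one mode $(k,\ell)\in\mathbb Z^2$ with $k\ge1$. In this subsection
$$\eta=(k^2+\ell^2)^{1/2},\qquad\nabla=(\partial_y,\eta),\qquad\Delta=\partial_y^2-\eta^2,\qquad L=iky-\nu\Delta.$$
Let $\|\cdot\|_-$ be the norm dual to $\|\nabla\cdot\|$ on $H^1_0(-1,1)$. Call the mode *low* if $\nu\eta^3\le k$, and *high* otherwise. For high modes, $\nu\eta^2\ge\nu^{1/3}$.

**Lemma 6.2.** *Let $(\partial_t+L)U=g+\phi$ and $U(\pm1)=0$, with $\phi=0$ if the mode is high. Put $M_0=\|U(0)\|+\nu^{-1/2}\big\|e^{a\tau}\|g\|_-\big\|_{L^2_t}$. Then, on $0<t<\infty$,*
$$\|U\|_{\infty,a}+\nu^{1/6}\|U\|_{2,a}+\nu^{1/2}\|\nabla U\|_{2,a}\lesssim M_0+(k\eta)^{-1/2}\|\nabla\phi\|_{2,a}.\tag{6.1}$$
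*If the mode is low and $\phi=0$, then for every $\psi(t,y)$, with no boundary condition,*
$$\Big|\iint U\psi\,dy\,dt\Big|\lesssim M_0(k\eta)^{-1/2}\|\nabla\psi\|_{2,-a}.\tag{6.2}$$

*Proof.* For high modes, (6.1) is the energy inequality. For low modes $\delta\le k/\eta\le1$. Let $\|\phi\|_\flat$ denote any one of
$$\nu^{-1/2}\|\phi\|_-,\qquad\nu^{-1/6}\|\phi\|,\qquad(k\eta)^{-1/2}\|\nabla\phi\|.$$
Undo the scaling in (3.6)–(3.8), and bound $[\phi]$ by (3.2). For $R=(\sigma+L)^{-1}$ and $\operatorname{Re}\sigma\ge-a\nu^{1/3}$, this gives
$$\nu^{1/6}\|R\phi\|+\nu^{1/2}\|\nabla R\phi\|\lesssim\|\phi\|_\flat.$$

Suppose first that $U(0)=0$. Plancherel's theorem gives the $L^2_t$ bounds for a force measured in $\|\cdot\|_\flat$. It also gives (6.2), since $|\int\psi Rg|\le\|g\|_-\|\nabla R\psi\|$. To bound $U(t_0)$, switch off the force after $t_0$. Then $\|U(t_0)\|^2=2\nu\int_{t_0}^\infty\|\nabla U\|^2dt$, so the $L^\infty_t$ bound follows from the $L^2_t$ bound.

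By Duhamel's formula and time reversal, this $L^\infty_t$ bound says
$$\Big\|\int_0^\infty e^{a\tau}e^{-tL}\phi(t)\,dt\Big\|\lesssim\big\|\|\phi\|_\flat\big\|_{L^2_t}.$$
Pair with $U(0)$ and use the symmetry of $L$. The three choices of $\|\cdot\|_\flat$ give the two $L^2_t$ bounds and (6.2) for $e^{-tL}U(0)$. Its $L^\infty_t$ bound follows as before. ∎

*Proof of Proposition 6.1.* Put $\varphi=v^2$, $\omega=\Delta\varphi$ and $\xi=i\ell v^1-ikv^3$. Then $\varphi\in H^2_0$, $\xi\in H^1_0$, and
$$(\partial_t+L)\omega=g:=-\eta^2f^2-\partial_y(ikf^1+i\ell f^3),\qquad(\partial_t+L)\xi=-i\ell\varphi+i\ell f^1-ikf^3.$$
Let $M=\|\nabla^2v(0)\|+\nu^{-1/2}\|(kf,\ell f^\perp)\|_{2,a}$. Note that $\|g\|_-\lesssim\|(kf,\ell f^\perp)\|$.

**Step 1.** We show that, for low modes,
$$(k\eta)^{1/2}\|\nabla\varphi\|_{2,a}+\nu^{1/4}\|\omega\|_{2,a}\lesssim M.\tag{6.3}$$
Let $\omega_D$ solve the equation for $\omega$, with the same initial value and with Dirichlet conditions. Since $\|\nabla\varphi\|=\|\omega\|_-$, Lemma 6.2 bounds the contribution of $\omega_D$ to (6.3).

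Take Laplace transforms at $\sigma=-a\nu^{1/3}-i\lambda$; they exist by Proposition 5.1. Rescale $h_\pm$ and $\omega_\pm$ to $(-1,1)$, keeping them dual to each other. The nonslip condition gives $\int\omega h_\pm=0$. Hence
$$\hat\omega=\hat\omega_D-s_+\omega_+-s_-\omega_-,\qquad s_\pm=\int\hat\omega_Dh_\pm=\int(\omega(0)+\hat g)\,Rh_\pm.$$
By (4.1),
$$\|\omega_\pm\|_-\lesssim\eta^{-1/2}\|\omega_\pm\|_{L^1}\lesssim\eta^{-1/2},\qquad\|\omega_\pm\|\lesssim\nu^{-1/4}(k+|\lambda|)^{1/4}.$$
Since $\|\nabla h_\pm\|\lesssim\eta^{1/2}$, (6.2) gives $\|s_\pm\|_{L^2_\lambda}\lesssim k^{-1/2}M$.

For $|\lambda|\ge2k$, the imaginary and real parts of the energy identity give $\|Rh_\pm\|+\nu\|\nabla Rh_\pm\|^2\lesssim|\lambda|^{-1}$. In that range, therefore,
$$|s_\pm|\lesssim|\lambda|^{-1}\|\omega(0)\|+(\nu|\lambda|)^{-1/2}\|\hat g\|_-.$$
Thus $\|(k+|\lambda|)^{1/4}s_\pm\|_{L^2_\lambda}\lesssim M$, and (6.3) follows.

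**Step 2.** The inner product with $-\varphi$ gives
$$\frac12\frac d{dt}\|\nabla\varphi\|^2+\nu\|\omega\|^2\le\frac k{2\eta}\|\nabla\varphi\|^2+\|g\|_-\|\nabla\varphi\|.$$
Multiply by $\eta^2e^{2a\tau}$ and use $\eta\|\nabla\varphi\|\le\|\omega\|$. For low modes, use (6.3) and $\nu^{1/3}\eta\le k$. For high modes, use $\frac k{2\eta}+a\nu^{1/3}\le\frac34\nu\eta^2$. In both cases
$$\eta\|\nabla\varphi\|_{\infty,a}+\nu^{1/6}\eta\|\nabla\varphi\|_{2,a}+\nu^{1/2}\eta\|\omega\|_{2,a}\lesssim M.\tag{6.4}$$
For high modes, (6.4) implies (6.3).

**Step 3.** Put $h=\omega(1)h_++\omega(-1)h_-$. Then
$$\|\nabla h\|^2\lesssim\eta\|\omega\|\|\nabla\omega\|,\qquad\|\nabla(\omega-h)\|^2=\|\nabla\omega\|^2-\|\nabla h\|^2.$$
Take the inner product of the equation for $\omega$ with $\omega-h\in H^1_0$. Use $\int\partial_t\omega\,h_\pm=0$ and $\int y\omega h_\pm=2\int\varphi h_\pm'$. This gives
$$\frac d{dt}\|\omega\|^2+\nu\|\nabla\omega\|^2\lesssim\nu\eta^2\|\omega\|^2+\nu^{-1}\|g\|_-^2+k\eta^{1/2}\|\varphi\|\|\omega\|^{1/2}\|\nabla\omega\|^{1/2}.$$
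Up to a small multiple of $\nu\|\nabla\omega\|^2$, the last term is $\lesssim\nu^{-1/2}k\eta\|\nabla\varphi\|^2+\|\omega\|^2$. By (6.3) and (6.4),
$$\nu^{1/4}\|\omega\|_{\infty,a}+\nu^{3/4}\|\nabla\omega\|_{2,a}\lesssim M.\tag{6.5}$$

**Step 4.** Apply (6.1) to $k\xi$. For low modes, treat $k\ell\varphi$ as $\phi$ and use (6.3). For high modes, use $\nu^{-1/2}\|k\ell\varphi\|_-\le\nu^{1/2}\eta\|\omega\|$. We obtain
$$\|k\xi\|_{\infty,a}+\nu^{1/6}\|k\xi\|_{2,a}+\nu^{1/2}\|k\nabla\xi\|_{2,a}\lesssim M.\tag{6.6}$$
The inner product with $-\Delta\xi$ gives
$$\frac d{dt}\|\nabla\xi\|^2+\nu\|\Delta\xi\|^2\lesssim\big(k\|\xi\|+\eta\|\nabla\varphi\|\big)\|\nabla\xi\|+\nu^{-1}\eta^2\|f\|^2.$$
With (6.4) and (6.6), this yields
$$\nu^{1/3}\|\nabla\xi\|_{\infty,a}+\nu^{5/6}\|\Delta\xi\|_{2,a}\lesssim M+\nu^{-1/6}\|\ell f^1\|_{2,a}.\tag{6.7}$$
Finally, $\eta^2v^3=ik\xi+i\ell\partial_y\varphi$ and $\eta^2v^1=ik\partial_y\varphi-i\ell\xi$. So (6.3)–(6.7) control every term of $\|v\|_{X_a}$. ∎

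### 6.2. Freezing the coefficient in time

**Proposition 6.3.** *Let $V(t,y,z)$ be given on $[0,T]$. Suppose that for each integer $0\le j\le\nu^{1/3}T$ there is an admissible $V_j$ such that*
$$\|V(t)-V_j\|_{H^2}\le\varepsilon_0\nu^{2/3}(1+\tau-j)\qquad\text{for }\tau\ge j.\tag{6.8}$$
*If $\partial_tv-A_{V(t)}v=\mathbb Pf$ and $v(0)=0$, then*
$$\nu^{2/3}\|\partial_xv\|_{2,3\epsilon}+\nu\|\nabla v\|_{2,3\epsilon}\lesssim\|f\|_{2,3\epsilon}.$$

*Proof.* Let $I_j=\{t:j\le\tau<j+1\}$. Given $g$, solve $\partial_tv_j-A_{V_j}v_j=\mathbb P(1_{I_j}g)$ with zero initial value. Then $v_j=0$ for $\tau\le j$. By Proposition 5.1 and the Paley–Wiener theorem,
$$\big\|e^{4\epsilon(\tau-j)}\|v_j\|_{V_j}\big\|_{L^2_t}\lesssim\|g\|_{L^2(I_j;L^2)}.$$
The sum $\sum_jv_j$ solves the equation for $V(t)$ with force $g+\mathcal Tg$, where
$$\mathcal Tg=\sum_jQ\big((V(t)-V_j)e_1,v_j\big).$$
By (3.3) and (6.8), the $j$-th term has norm $\lesssim\varepsilon_0(1+\tau-j)\|v_j\|_{V_j}$. Hence
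$$\|\mathcal Tg\|_{L^2(I_m;L^2)}\lesssim\varepsilon_0\sum_{j\le m}(1+m-j)e^{-4\epsilon(m-j)}\|g\|_{L^2(I_j;L^2)}.$$
Young's inequality gives $\|\mathcal Tg\|_{2,3\epsilon}\le\frac12\|g\|_{2,3\epsilon}$ for small $\varepsilon_0$. Take $g=(1+\mathcal T)^{-1}f$. By uniqueness $v=\sum_jv_j$, and the same summation gives the estimate. ∎

## 7. Nonlinear interactions

Put $\Lambda_j=(1,\partial_j)$, and $\Lambda_I=\prod_{j\in I}\Lambda_j$ for $I\subset\{x,y,z\}$. Applying the one-dimensional Sobolev inequality in each variable gives
$$\|gg'\|\lesssim\|\Lambda_Ig\|\|\Lambda_{I'}g'\|\qquad\text{if }I\sqcup I'=\{x,y,z\}.\tag{7.1}$$
By Leibniz's rule,
$$\|\Lambda_j(gg')\|\lesssim\|\Lambda_j\Lambda_Ig\|\|\Lambda_j\Lambda_{I'}g'\|\qquad\text{if }\{j\}\sqcup I\sqcup I'=\{x,y,z\}.\tag{7.2}$$
Below, $v$ vanishes on the walls and $\bar v=0$. Inserting $\partial_x$ therefore does not decrease the $L^2$ norm of any derivative of $v$.

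**Lemma 7.1.** *We have*
$$\|\Lambda_x(v\cdot\nabla v)\|+\|\partial_z(v\cdot\nabla v^\perp)\|\lesssim\|\mathcal Dv\|\|\nabla\mathcal Dv\|,\qquad\|\nabla(v\cdot\nabla v)\|\lesssim\|\mathcal Dv\|\|D\Delta v\|.$$

*Proof.* Write $v\cdot\nabla=\tilde v\cdot D+v^2\partial_y$, with $\tilde v=(v^1,v^3)$. For the first bound use (7.2). In $\tilde v\cdot Dv$, assign both remaining variables to the first factor. In $v^2\partial_yv$, take $I=\{y\}$.

For the second bound, apply (7.1) to the four products
$$\nabla\tilde v\cdot Dv,\qquad\tilde v\cdot D\nabla v,\qquad\nabla v^2\,\partial_yv,\qquad v^2\,\partial_y\nabla v,$$
with $I=\{y,z\}$, $\{x,z\}$, $\{x\}$ and $\{x,y\}$ respectively. ∎

**Lemma 7.2.** *Let $S$ and $U=(0,U^2,U^3)$ be independent of $x$. Then*
$$
\begin{aligned}
\|\Lambda_jQ(U,v)\|&\lesssim\|\Lambda_zU\|_{H^1}\|\Lambda_j\nabla v\|,\qquad j=x,z,\\
\|\partial_xQ(Se_1,v)\|+\|\partial_zQ(Se_1,v)^\perp\|&\lesssim\|S\|_{H^2}\|(\partial_x^2v,\ \partial_x\partial_zv^\perp)\|,\\
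\|\partial_zQ(Se_1,v)^1\|&\lesssim\|S\|_{H^2}\|(\partial_x\nabla v,\ \partial_z\nabla v^\perp)\|.
\end{aligned}
$$
*If $U'$ is also independent of $x$, then*
$$\|\Lambda_z(U\cdot\nabla U')\|\lesssim\|\Lambda_zU\|_{H^1}\|\Lambda_zU'\|_{H^1},\qquad\|U\cdot\nabla S\|_{H^1}\lesssim\|\Lambda_zU\|_{H^1}\|S\|_{H^2}.\tag{7.3}$$

*Proof.* Use (7.1) and (7.2), assigning $x$ to a factor that does not depend on it.

In the terms containing $U$, assign $z$ to $U$, and assign $y$ to the factor with fewer derivatives. In $Q(Se_1,v)=S\partial_xv+(v^\perp\cdot\nabla S)e_1$, assign $y$ to $S$ and $z$ to $v$. The one exception is $\partial_z(v^\perp\cdot\nabla S)$, where $y$ goes to $v^\perp$. ∎

## 8. Energy estimates for the zero mode

By the local theory [10], (1.1) has a maximal solution $u\in C([0,T^*);H^2)\cap L^2_{\rm loc}([0,T^*);H^3)$. It is smooth for $t>0$, and $T^*=\infty$ if $\|u\|_{H^1}$ stays bounded. For $T<T^*$, put
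$$E=\|u_{\ne}\|_{X_{2\epsilon}},\qquad\alpha=\nu^{-1}\|u_0\|_{H^2}+\nu^{-2}E^2,\qquad N=u_{\ne}\cdot\nabla u_{\ne}.$$
Lemma 7.1 gives
$$\|(\Lambda_xN,\partial_zN^\perp)\|_{2,4\epsilon}+\nu^{1/3}\|\nabla N\|_{2,4\epsilon}\lesssim\nu^{-1/2}E^2.\tag{8.1}$$

**Proposition 8.1.** *If $\alpha$ is sufficiently small, then on $[0,T]$*
$$\|\Lambda_z\bar u^\perp\|_{H^1}\lesssim\alpha\nu e^{-\nu t},\qquad\|\bar u^1\|_{H^2}\lesssim\alpha\min(\nu t+\nu^{2/3},e^{-\nu t}).\tag{8.2}$$
*Moreover, $V=y+\bar u^1$ satisfies the hypothesis of Proposition 6.3.*

*Proof.* Use the slow time $s=\nu t$, and put $h=\nu^{2/3}$, so that $\tau=s/h$. We may assume $h\le4\epsilon$. All time norms in this proof refer to $s$. The functions $U=\bar u^\perp/\nu$ and $S=\bar u^1$ satisfy $\nabla\cdot U=0$ and
$$\partial_sU-\Delta U+U\cdot\nabla U+\nabla P=F,\qquad\partial_sS-\Delta S+U\cdot\nabla S=G-U^2,$$
where $F=-\nu^{-2}\bar N^\perp$ and $G=-\nu^{-1}\bar N^1$. By (8.1),
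$$\|e^{4\epsilon s/h}\Lambda_zF\|_{L^2L^2}\lesssim\alpha,\qquad\|G\|_{L^2L^2}\lesssim\alpha h^{3/2},\qquad\|e^sG\|_{L^2H^1}\lesssim\alpha h.\tag{8.3}$$
In particular, $\|(s+h)\Lambda_zF\|_{L^2L^2}\lesssim\alpha h$.

**Step 1. Proof of (8.2).** The Dirichlet Laplacian and the Stokes operator have spectrum in $[\pi^2/4,\infty)$, and $\pi^2/4>1$. Apply the $H^1$ energy estimate for the Stokes system to $\Lambda_zU$. With (7.3) and a continuity argument, it gives
$$\|e^s\Lambda_zU\|_{L^\infty H^1}+\|e^s\Lambda_zU\|_{L^2H^2}+\|\Lambda_z\partial_sU\|_{L^2L^2}\lesssim\alpha.\tag{8.4}$$
Since $\partial_yU^2=-\partial_zU^3$, we also have $\|e^sU^2\|_{L^\infty H^2}+\|\partial_sU^2\|_{L^2H^1}\lesssim\alpha$.

Suppose $(\partial_s-\Delta+U\cdot\nabla)\Theta=G_1+G_2$, where $\Theta,G_1,G_2$ vanish on the walls. Then $\Delta\Theta$ vanishes there too. The energy estimate for $\Delta\Theta$ and (7.3) give, for $\mu\in\{0,1\}$,
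$$\|e^{\mu s}\Theta\|_{L^\infty H^2}\lesssim\|\Theta(0)\|_{H^2}+\|e^{\mu s}G_1\|_{L^1H^2}+\|e^{\mu s}G_2\|_{L^2H^1}.\tag{8.5}$$
Apply this to $S$ twice. With $\mu=1$ and $G_1=0$, it gives $\|S\|_{H^2}\lesssim\alpha e^{-s}$. On $[0,s]$, with $\mu=0$ and $G_1=-U^2$, it gives $\|S\|_{H^2}\lesssim\alpha(s+h)$.

**Step 2. Increments in time.** For $0<h'\le h$, write $\dot g(s)=g(s+h')-g(s)$. By (8.4),
$$\|\Lambda_z\dot U\|_{L^2L^2}+h^{1/2}\|\Lambda_z\dot U(0)\|+\|\dot U^2\|_{L^2H^1}\lesssim\alpha h.$$
By (7.3) and the smallness of $\alpha$,
$$\frac d{ds}\|\Lambda_z\dot U\|^2+\|\nabla\Lambda_z\dot U\|^2\le2\|\Lambda_z\dot F\|\|\Lambda_z\dot U\|.$$
Multiply by $s+h$ and integrate. This yields
$$\|(s+h)^{1/2}\Lambda_z\dot U\|_{L^\infty L^2\cap L^2H^1}\lesssim\alpha h.\tag{8.6}$$
Now
$$(\partial_s-\Delta+U(s+h')\cdot\nabla)\dot S=\dot G-\dot U^2-\dot U\cdot\nabla S.$$
By Step 1, $\|S\|_{H^2}\lesssim\alpha(s+h)^{1/2}$ and $\|\dot S(0)\|_{H^2}\lesssim\alpha h$. So the right side is $O(\alpha h)$ in $L^2H^1$, by (7.3), (8.3) and (8.6). Then (8.5) gives
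$$\|S(s+h')-S(s)\|_{H^2}\lesssim\alpha h.\tag{8.7}$$

**Step 3. The frozen profiles.** Take $V_0=y$. For $j\ge1$, let $\langle\cdot\rangle$ denote the average over $[(j-1)h,jh]$, and put $m=\min(1,jh)$. Averaging the equation for $U$ gives a stationary Stokes system. By (8.3), (8.4) and (8.6),
$$\|\langle U\rangle\|_{H^2}\lesssim\|\langle F-\partial_sU-U\cdot\nabla U\rangle\|\lesssim\alpha m^{-1/2}.$$
Averaging the equation for $S$ gives $(-\Delta+\langle U\rangle\cdot\nabla)\langle S\rangle=g_1+g_2$, where
$$g_1=-\langle\partial_sS+U^2\rangle,\qquad g_2=\big\langle G-U\cdot\nabla(S-\langle S\rangle)\big\rangle.$$
By (8.3), (8.4) and (8.7), $\|g_1\|_{H^2}\lesssim\alpha$ and $\|g_2\|\lesssim\alpha h$.

By (7.3), $-\Delta+\langle U\rangle\cdot\nabla$ is a small perturbation of $-\Delta:H^2\cap H^1_0\to L^2$. Let $S_j$ be its Dirichlet solution with right side $g_1$. Then $\|S_j-\langle S\rangle\|_{H^2}\lesssim\alpha h$, and so $\|S_j\|_{H^2}\lesssim\alpha m$. Elliptic regularity and interpolation give
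$$\|S_j\|_{H^4}\lesssim\alpha+\alpha m^{-1/2}\|S_j\|_{H^3}\lesssim\alpha+\alpha^{3/2}\|S_j\|_{H^4}^{1/2}.$$
Hence $\|S_j\|_{H^4}\lesssim\alpha$, and $V_j=y+S_j$ is admissible for small $\alpha$. Iterating (8.7) gives (6.8). ∎

## 9. Energy estimates for the nonzero modes

**Proposition 9.1.** *If $\alpha$ is sufficiently small, then $E\lesssim\|u_0\|_{H^2}+\nu^{-1}E^2$.*

*Proof.* The right side equals $\alpha\nu$. Write $S=\bar u^1$ and $U=(0,\bar u^2,\bar u^3)$. By (8.2),
$$\|S\|_{H^2}\lesssim\alpha\nu^{2/3}(1+\tau),\qquad\|\Lambda_zU\|_{H^1}\lesssim\alpha\nu.$$

**Step 1. The quasi-linear part.** Put
$$H=\nu^{1/6}\|\partial_x^2u_{\ne}\|_{2,3\epsilon}+\nu^{1/2}\|\partial_x\nabla u_{\ne}\|_{2,3\epsilon}.$$
Let $u_L=e^{tA_y}(u_0)_{\ne}$. By Proposition 6.1, $\|u_L\|_{X_{4\epsilon}}\lesssim\|u_0\|_{H^2}$. The difference $v=u_{\ne}-u_L$ vanishes at $t=0$ and satisfies
$$\partial_tv-A_{y+S}v=-\mathbb P\big(Q(Se_1,u_L)+Q(U,u_{\ne})+N_{\ne}\big).$$
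Apply Proposition 6.3 to $\partial_xv$. Lemma 7.2 and (8.1) give
$$H\lesssim\|u_0\|_{H^2}+\alpha\nu^{1/6}\|(1+\tau)\mathcal Du_L\|_{2,3\epsilon}+\alpha H+\nu^{-1}E^2.$$
Since $1+\tau\lesssim e^{\epsilon\tau}$, we obtain $H\lesssim\alpha\nu$.

**Step 2. The semi-linear part.** By the Fourier transform in $(x,z)$,
$$
\begin{aligned}
(1+\tau)\|\partial_x\partial_zu^\perp_{\ne}\|&\le(1+\tau)^2\|\partial_x^2u_{\ne}\|+\|\partial_z^2u^\perp_{\ne}\|,\\
(1+\tau)\|\partial_z\nabla u^\perp_{\ne}\|&\le(1+\tau)^2\|\nabla u_{\ne}\|+\|\partial_z^2\nabla u^\perp_{\ne}\|.
\end{aligned}
$$
In each line, the first term on the right is controlled by $H$ and the second by $E$. So for $f=Q(Se_1,u_{\ne})+Q(U,u_{\ne})+N_{\ne}$, Lemma 7.2 and (8.1) give
$$\nu^{-1/2}\|(\partial_xf,\partial_zf^\perp)\|_{2,2\epsilon}+\nu^{-1/6}\|\partial_zf^1\|_{2,2\epsilon}\lesssim\alpha(H+E)+\nu^{-1}E^2.$$
Since $\partial_tu_{\ne}-A_yu_{\ne}=-\mathbb Pf$, Proposition 6.1 yields $E\lesssim\alpha\nu+\alpha(H+E)$. Absorb $\alpha E$ and use Step 1. ∎

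## 10. Global stability and long-time behavior

We now prove Theorem 1.1, assuming $u_0\ne0$. The quantity $E=E(T)$ is continuous in $T$. Choose $C_1$ at least as large as the constant in Proposition 9.1, and such that $E(0+)\le C_1\|u_0\|_{H^2}$.

Suppose $E(T)\le3C_1\|u_0\|_{H^2}$. If $9C_1^2c_0\le1$, then
$$\alpha\le2\nu^{-1}\|u_0\|_{H^2}\le2c_0.$$
For small $c_0$, Proposition 9.1 improves the assumed bound to $E(T)\le2C_1\|u_0\|_{H^2}$. By continuity, this holds for all $T<T^*$. Together with (8.2) it bounds $\|u\|_{H^1}$, so $T^*=\infty$.

Estimates (1.2) and (1.3) follow from (8.2), from $\partial_y\bar u^2=-\partial_z\bar u^3$, and from $\|\bar g\|_{L^\infty}\lesssim\|\Lambda_z\bar g\|_{H^1}$.

The $L^2$-based terms of (1.4) are bounded directly by $Ce^{-2\epsilon\tau}E$. The two $L^\infty$ terms follow from Lemma A.2. In (1.5), the second term is bounded using (1.4) and $\sqrt\nu\,\|te^{-2\epsilon\tau}\|_{L^2_t}\lesssim1$. The other three terms are $\lesssim E$. ∎

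## Appendix

The first lemma is in the rescaled setting of Section 3.

**Lemma A.1.** *Let $\psi\in H^2\cap H^1_0$. Suppose that $g=\Delta\psi$ is supported in $\{|V-r_0|<\delta\}$ and that $\|g\|\le\delta^{-1/2}$. Then $\psi\in C\mathcal K$.*

*Proof.* The $H^2$ bound is the usual elliptic estimate. In the coordinates $(r,z)$, the equation is
$$(\partial_r^2+\partial_z^2-1)\psi=\tilde g:=g-a_1\partial_r^2\psi-a_2\partial_r\partial_z\psi-a_3\partial_r\psi,$$
where $a_1=|\nabla V|^2-1$, $a_2=2V_z$ and $a_3=\Delta_0V$.

Expand in an orthonormal Fourier basis in $z$, and put $\|g\|_\sharp^2=\sum_\ell\|g_\ell\|^2_{L^1(dr)}$. The support condition gives $\|g\|_\sharp\lesssim1$. By Young's inequality, multiplication by $a=\sum_\ell a_\ell(r)e^{i\ell z}$ has norm at most $\sum_\ell\|a_\ell\|_{L^\infty}$ for $\|\cdot\|_\sharp$. This sum is invariant under dilation. In the original variables it is $\lesssim\|a\|_{H^2}$. It is therefore $O(\varepsilon_0)$ for each of the three coefficients.

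The Dirichlet Green function of $\partial_r^2-\eta^2$ gives
$$\eta|\psi_\ell|+|\psi_\ell'|\lesssim e^{-\eta|\cdot|}*|\tilde g_\ell|.$$
Hence $\|(\partial_r^2,\partial_r\partial_z,\partial_r)\psi\|_\sharp\lesssim\|\tilde g\|_\sharp$, and absorption gives $\|\tilde g\|_\sharp\lesssim1$. The same pointwise bound controls $(\eta\psi_\ell,\psi_\ell')$ in $L^2\cap L^\infty$ by $\|\tilde g_\ell\|_{L^1}$. Sum the squares over $\ell$. ∎

The second lemma also appears in [5].

**Lemma A.2.** *If $\bar g=0$ on $\Omega$, then $\|g\|_{L^\infty}^2\lesssim\|D\partial_xg\|\|D\nabla g\|$.*

*Proof.* With $\eta^2=k^2+\ell^2$, we have
$$\|g\|_{L^\infty}\lesssim\sum_{k\ne0,\,\ell}\|g_{k,\ell}\|^{1/2}\|(\partial_y,\eta)g_{k,\ell}\|^{1/2}.$$
Apply Hölder's inequality with exponents $4,4,2$, and use $\sum_{k\ne0,\,\ell}|k|^{-1}\eta^{-2}<\infty$. ∎

## References

[1] J. Bedrossian, P. Germain and N. Masmoudi, *On the stability threshold for the 3D Couette flow in Sobolev regularity*, Ann. of Math. 185 (2017), 541–608.

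[2] J. Bedrossian, P. Germain and N. Masmoudi, *Dynamics near the subcritical transition of the 3D Couette flow I: Below threshold case*, Mem. Amer. Math. Soc. 266 (2020), no. 1294.

[3] S. J. Chapman, *Subcritical transition in channel flows*, J. Fluid Mech. 451 (2002), 35–97.

[4] Q. Chen, T. Li, D. Wei and Z. Zhang, *Transition threshold for the 2-D Couette flow in a finite channel*, Arch. Ration. Mech. Anal. 238 (2020), 125–183; arXiv:1808.08736.

[5] Q. Chen, D. Wei and Z. Zhang, *Transition threshold for the 3D Couette flow in a finite channel*, Mem. Amer. Math. Soc. 296 (2024); arXiv:2006.00721.

[6] Q. Chen, D. Wei and Z. Zhang, *Linear stability of pipe Poiseuille flow at high Reynolds number regime*, Comm. Pure Appl. Math. 76 (2023); arXiv:1910.14245.

[7] J. Li, Z. Lin and D. Wang, *Nonlinear stability of 3-D plane Couette flow for Boussinesq system in a finite channel*, arXiv:2609.36989.

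[8] F. Rellich, *Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral*, Math. Z. 46 (1940), 635–636.

[9] V. A. Romanov, *Stability of plane-parallel Couette flow*, Funct. Anal. Appl. 7 (1973), 137–146.

[10] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.

[11] L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, *Hydrodynamic stability without eigenvalues*, Science 261 (1993), 578–584.

[12] D. Wei and Z. Zhang, *Transition threshold for the 3D Couette flow in Sobolev space*, Comm. Pure Appl. Math. 74 (2021), 2398–2479; arXiv:1803.01359.

Section and lemma numbers in [4], [5] and [6] refer to the arXiv versions.
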